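\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent {\it Proof:~}}{\hfill $\Box$\smallskip\par}

\begin{document}

\title{A short proof of the structure theorem for\\ (banner, odd hole)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd hole is an induced cycle of odd length at least five, and an odd antihole is the complement of such a cycle. A banner is obtained by attaching a pendant vertex to a cycle of length four. Ho\`ang proved that if a (banner, odd hole)-free graph has stability number at least three, then each of its odd antiholes lies in a homogeneous set of stability number two. We give a short, self-contained proof of this theorem. The homogeneous set is obtained by extending the antihole, in the complement of the graph, to a maximal connected triangle-free induced subgraph. No analysis of how vertices attach to the antihole is needed.
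\end{abstract}

\section{Introduction}\label{sec:introduction}
An induced cycle of length at least four is called a {\it hole}, and its complement is called an {\it antihole}. Either is {\it odd} when its number of vertices is odd. Attaching a pendant vertex to a hole of length four produces the {\it banner}. (The remaining terms are defined in Section~\ref{sec:background}.)

Ho\`ang (\cite{Hoa2018}) proved that a (banner, odd hole)-free graph is Berge, or has no stable set of size three, or has each of its odd antiholes inside a homogeneous set with no stable set of size three. From this theorem he derived polynomial-time algorithms for recognition, coloring and maximum stable set in the class. His starting point was Ben Rebea's Lemma on claw-free graphs, a proof of which was published by Chv\'atal and Sbihi (\cite{ChvSbi1988}). Later, Karthick, Maffray and Pastor (\cite{KarMaf2019}) obtained a similar theorem for ($P_5$, banner)-free graphs. Their argument uses the absence of $P_5$, so it does not give Ho\`ang's theorem.

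The only earlier proof of Ho\`ang's theorem that we know is the original one. It has two parts, according to whether some stable set of size three has two vertices on the antihole, and each part follows adjacencies around the antihole. Altogether it goes through eleven numbered claims and exhibits twelve banners and two copies of $C_5$.

The proof given here has one lemma with one claim, and exhibits four banners (in complemented form) and one $C_5$. In the complement of the graph, we extend the odd hole to a maximal connected triangle-free induced subgraph. From then on we use only the fact that this subgraph is not bipartite, and we never enumerate the vertices of the hole.

Section~\ref{sec:background} fixes the notation and records the earlier ideas related to the argument. Section~\ref{sec:structure} contains the proof. In Section~\ref{sec:conclusions}, we show that the exclusion of $C_5$ is necessary.

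\section{Definitions and background}\label{sec:background}
\subsection{Definitions}
Graphs are finite and simple. We write $\overline{G}$ for the complement of $G$, $G[X]$ for the subgraph induced by $X \subseteq V(G)$, and $\alpha(G)$ for the largest size of a stable set of $G$. The path and the cycle on $k$ vertices are $P_k$ and $C_k$. A {\it co-triangle} is a stable set of size three. Containment of graphs always refers to induced subgraphs, and $G$ is {\it $L$-free} if it contains no member of the list $L$. The (odd hole, odd antihole)-free graphs are called {\it Berge}.

A vertex outside a set $X$ is {\it $X$-complete} if every vertex of $X$ is its neighbor, and {\it $X$-anticomplete} if none is. A set $H$ with $2 \leq |H| < |V(G)|$ is {\it homogeneous} if each vertex outside $H$ is $H$-complete or $H$-anticomplete. Thus $G$ and $\overline{G}$ have the same homogeneous sets.

The complement of the banner is the {\it hammer} (Figure~\ref{fig:hammer}). We say that $(p_1,p_2;p_3,p_4,p_5)$ is a hammer if these five vertices are distinct and the edges among them are exactly those of the triangle $p_1p_2p_3$ and of the path $p_3p_4p_5$. Since $C_5$ is self-complementary, $G$ is (banner, $C_5$)-free if and only if $\overline{G}$ is (hammer, $C_5$)-free.

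\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill=black,inner sep=1.8pt}]
\node[vtx,label=above:$p_1$] (a1) at (0.8,0.6) {};
\node[vtx,label=below:$p_2$] (a2) at (0.8,-0.6) {};
\node[vtx,label=above:$p_3$] (a3) at (2.6,0) {};
\node[vtx,label=left:$p_4$] (a4) at (0,0) {};
\node[vtx,label=above:$p_5$] (a5) at (1.6,0) {};
\draw (a5)--(a1)--(a4)--(a2)--(a5)--(a3);
\node[vtx,label=above:$p_1$] (b1) at (5,0.6) {};
\node[vtx,label=below:$p_2$] (b2) at (5,-0.6) {};
\node[vtx,label=above:$p_3$] (b3) at (5.9,0) {};
\node[vtx,label=above:$p_4$] (b4) at (6.9,0) {};
\node[vtx,label=above:$p_5$] (b5) at (7.9,0) {};
\draw (b3)--(b1)--(b2)--(b3)--(b4)--(b5);
\end{tikzpicture}
\caption{The banner and its complement, the hammer $(p_1,p_2;p_3,p_4,p_5)$}\label{fig:hammer}
\end{figure}

\subsection{Related arguments}
Our proof invokes no earlier result, but its ingredients have precedents. Karthick et al. (\cite{KarMaf2019}) also pass to the complement and work with hammers. Cameron, da Silva, Huang and Vu\v{s}kovi\'c (\cite{CamSil2018}) describe (cap, $C_4$)-free graphs by means of a suitable maximal triangle-free induced subgraph. Components of a neighborhood and distances from a vertex are standard tools for finding homogeneous sets; Belavadi and Ho\`ang (\cite{BelHoa2026}) use both for (bull, house)-free graphs.

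Brandst\"adt, Klembt, Lozin and Mosca (\cite{BraKle2010}) showed that a banner-free graph without homogeneous sets is $K_{2,3}$-free. The complement of $K_{2,3}$ is the disjoint union of a triangle and an edge, and the last paragraph of the proof of Lemma~\ref{lem:complete} is a local form of their observation.

\section{The structure of (banner, odd hole)-free graphs}\label{sec:structure}
All the work is done in the following lemma, which will be applied to the complement of the graph.

\begin{lemma}\label{lem:complete}
Let $F$ be a (hammer, $C_5$)-free graph, and let $H \subseteq V(F)$ be such that $F[H]$ is connected, triangle-free and not bipartite. If a vertex $x \notin H$ is adjacent to both ends of an edge of $F[H]$, then $x$ is $H$-complete.
\end{lemma}
\begin{proof}
Suppose $x$ is not $H$-complete. The subgraph induced by the neighbors of $x$ in $H$ has a component $K$ with at least one edge, and $V(K) \neq H$. As $F[H]$ is connected, some vertex $v$ of $K$ has a neighbor $w \in H - V(K)$. Since $K$ is a component, $w$ is not adjacent to $x$. Let $u$ be a neighbor of $v$ in $K$, and let $T$ be the triangle $\{x,u,v\}$. For $z \in H$, let $d(z)$ be the distance from $v$ to $z$ in $F[H]$. We claim the following.
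\begin{equation}\label{eq:far-edge}
\begin{minipage}{0.85\linewidth}
There is an edge of $F[H]$ whose two ends are $T$-anticomplete.
\end{minipage}
\end{equation}
Some edge $ab$ of $F[H]$ has $d(a)=d(b)$, for otherwise the parity of $d$ would give a bipartition of $F[H]$. If $d(a)=1$, then $vab$ is a triangle. If $d(a)=2$, take paths $va'a$ and $vb'b$ in $F[H]$; as $F[H]$ is triangle-free, we have $a' \neq b'$ and the cycle $va'abb'v$ has no chord, so $F$ contains a $C_5$. Hence $d(a)=d(b) \geq 3$. Since $d$ is at most one on $\{u,v,w\}$, both $a$ and $b$ are $\{u,v,w\}$-anticomplete. Now,
\begin{itemize}
\item if $x$ is adjacent to both $a$ and $b$, then $(a,b;x,v,w)$ is a hammer;
\item if $x$ is adjacent to just one of them, say $a$, then $(u,v;x,a,b)$ is a hammer.
\end{itemize}
So $x$ is adjacent to neither, and (\ref{eq:far-edge}) holds.

Now choose an edge $ab$ as in (\ref{eq:far-edge}), and name its ends, so that $d(a)$ is as small as possible. Since $a \neq v$, there is a neighbor $c \in H$ of $a$ with $d(c)<d(a)$. We have $c \notin T$ because $a$ is $T$-anticomplete. Moreover, $c$ has a neighbor in $T$, for otherwise the edge $ca$ would contradict our choice. In particular $c \neq b$, and $c$ is not adjacent to $b$ because $F[H]$ is triangle-free. Write $T=\{t_1,t_2,t_3\}$. Then,
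\begin{itemize}
\item if $c$ has just one neighbor in $T$, say $t_3$, then $(t_1,t_2;t_3,c,a)$ is a hammer;
\item if $c$ has at least two, say $t_1$ and $t_2$, then $(t_1,t_2;c,a,b)$ is a hammer.
\end{itemize}
In both cases we have a contradiction.
\end{proof}

Like the lemmas of \cite{Hoa2018}, our argument excludes no odd hole other than $C_5$, so we first state the result in that generality.

\begin{theorem}\label{thm:C5}
Let $G$ be a (banner, $C_5$)-free graph with $\alpha(G) \geq 3$, and let $A$ be an odd antihole of $G$. Then $G$ has a homogeneous set $H \supseteq V(A)$ with $G[H]$ co-triangle-free.
\end{theorem}
\begin{proof}
The graph $F=\overline{G}$ is (hammer, $C_5$)-free, and $V(A)$ induces an odd hole in it. Let $H \supseteq V(A)$ be maximal such that $F[H]$ is connected and triangle-free. Then $F[H]$ is not bipartite, $G[H]$ is co-triangle-free, and $H \neq V(G)$ because $\alpha(G) \geq 3$.

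Let $x \notin H$ be a vertex that has, in $F$, a neighbor in $H$. By the maximality of $H$, the vertex $x$ forms a triangle with an edge of $F[H]$. By Lemma~\ref{lem:complete}, $x$ is $H$-complete in $F$. So $H$ is a homogeneous set of $F$, and hence of $G$.
\end{proof}

\begin{theorem}[Ho\`ang \cite{Hoa2018}]\label{thm:main}
Every (banner, odd hole)-free graph $G$ has at least one of these properties:
\begin{description}
\item[(i)] $G$ is Berge;
\item[(ii)] $\alpha(G) \leq 2$;
\item[(iii)] for each odd antihole $A$ of $G$, there is a homogeneous set $H \supseteq V(A)$ of $G$ with $G[H]$ co-triangle-free.
\end{description}
\end{theorem}
\begin{proof}
The graph $G$ is (banner, $C_5$)-free, so if (ii) fails, then Theorem~\ref{thm:C5} gives (iii).
\end{proof}

We add two by-products of the proof. First, it describes $H$ explicitly. Take two vertices $p,q$ of $A$ that are non-adjacent in $G$, and let $Q$ be the set of their common neighbors in $F=\overline{G}$. Then $Q$ is disjoint from $H$, and it contains every vertex outside $H$ that has, in $F$, a neighbor in $H$. So $F[H]$ is the component of $F-Q$ containing $p$, and a single graph search finds it. This attains the bound $O(|V(G)|^2)$ mentioned in \cite{Hoa2018}. Second, Ben Rebea's Lemma follows in a few lines.

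\begin{corollary}[Ben Rebea's Lemma \cite{ChvSbi1988}]
A connected ($K_{1,3}$, $C_5$)-free graph $G$ with $\alpha(G) \geq 3$ has no odd antihole.
\end{corollary}
\begin{proof}
The banner contains $K_{1,3}$, so $G$ is banner-free. Suppose $G$ has an odd antihole $A$, and take $H$ from Theorem~\ref{thm:C5}. Let $R$ be the set of $H$-complete vertices of $G$. If $G$ has $H$-anticomplete vertices, then by connectivity one of them has a neighbor in $R$, and these two vertices induce a $K_{1,3}$ with two non-adjacent vertices of $A$. So $V(G)=H \cup R$. A co-triangle of $G$ must then lie in $R$, and it induces a $K_{1,3}$ with any vertex of $H$, a contradiction.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}
We have derived Ho\`ang's theorem from one lemma on triangle-free subgraphs of (hammer, $C_5$)-free graphs. The absence of $C_5$ is used only once, to rule out $d(a)=d(b)=2$. Nevertheless, it cannot be dropped from Theorem~\ref{thm:C5}, however long the antihole is.

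To see this, properly color an odd hole $C$ with the colors $1,2,3$. Form $F$ by adding a triangle $t_1t_2t_3$ and joining each $t_i$ to the vertices of color $i$. This is the only triangle of $F$ and every vertex has a neighbor in it, so $F$ is hammer-free. All three colors occur on $C$, so each $t_i$ has both a neighbor and a non-neighbor on $C$. Thus $\overline{F}$ is a banner-free graph with stability number three in which the odd antihole $\overline{C}$ lies in no homogeneous set. Our argument leaves the following question untouched.

\begin{problem}
Describe the banner-free graphs that contain a co-triangle and an odd antihole on at least seven vertices, but have no homogeneous set.
\end{problem}

\end{document}
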